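\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\BA}{\mathbb{A}} \nc{\BC}{\mathbb{C}} \nc{\BP}{\mathbb{P}} \nc{\BZ}{\mathbb{Z}}
\nc{\CE}{\mathcal{E}} \nc{\CF}{\mathcal{F}} \nc{\CL}{\mathcal{L}} \nc{\CM}{\mathcal{M}}
\nc{\CN}{\mathcal{N}} \nc{\CO}{\mathcal{O}} \nc{\CQ}{\mathcal{Q}} \nc{\CU}{\mathcal{U}}
\nc{\CV}{\mathcal{V}} \nc{\CW}{\mathcal{W}}
\nc{\fY}{\mathfrak{Y}} \nc{\fZ}{\mathfrak{Z}}
\nc{\fb}{\mathfrak{b}} \nc{\fm}{\mathfrak{m}} \nc{\fn}{\mathfrak{n}}
\nc{\sA}{\mathsf{A}} \nc{\sB}{\mathsf{B}} \nc{\sI}{\mathsf{I}}
\nc{\sL}{\mathsf{L}} \nc{\sP}{\mathsf{P}} \nc{\sT}{\mathsf{T}}
\nc{\te}{\widetilde{e}} \nc{\tC}{\widetilde{C}} \nc{\e}{\varepsilon}
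\nc{\Hom}{\operatorname{Hom}} \nc{\Ext}{\operatorname{Ext}} \nc{\Spec}{\operatorname{Spec}}
\nc{\comm}{\operatorname{Comm}} \nc{\surj}{\operatorname{Surj}}
\nc{\const}{\mathrm{const}} \nc{\id}{\mathrm{Id}}

\begin{document}

\title[Commutation relations for Hecke functors]{A short proof of the commutation relations for Hecke functors on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s commutation relations between the functors $\te_{(d_1,\dots,d_n)}$ and $\te_k$ on the derived category of a smooth moduli space of stable sheaves on a surface. We reduce them to four exchange relations, which involve at most three Hecke modifications at a time. We also show that the passage from a flag of stable sheaves to its finite length quotient is a smooth morphism. All the geometry behind the exchange relations can then be read off from commuting triangular matrices of size at most three.
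\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a smooth projective surface over an algebraically closed field $\BC$ of characteristic $0$. Modifying a sheaf at one point of $S$ gives correspondences between moduli spaces of sheaves. In cohomology, these produce the Heisenberg algebra actions of Grojnowski \cite{G}, Nakajima \cite{Nak} and Baranovsky \cite{Ba}. In $K$--theory they produce an action of the elliptic Hall algebra, found for the affine plane in \cite{FT,SV} and for projective surfaces by Negu\c{t} \cite{N}. The latter action is deduced from a commutation relation between functors on derived categories, which is the main theorem of \cite{N}. Our purpose is to give a short and self-contained proof of that theorem.

\subsection{}
\label{sub:setup}
We work under the hypotheses of \cite{N}. Fix an ample divisor $H$, a rank $r \geq 1$ and a first Chern class $c_1$, subject to:
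\begin{align*}
&\textbf{Assumption A:} \qquad \gcd(r, c_1 \cdot H) = 1, \\
&\textbf{Assumption S:} \qquad \omega_S \cong \CO_S \quad \text{or} \quad c_1(\omega_S) \cdot H < 0.
\end{align*}
Let $\CM$ be the moduli space of $H$--stable sheaves with these invariants and arbitrary $c_2$. Its universal sheaf $\CU$ is normalized as in \cite{N} (see Subsection \ref{sub:flags}). Write $\CF' \subset_x \CF$ for an inclusion with quotient $\BC_x$, and consider the smooth schemes
$$
\fZ_1 = \{ \CF_0 \subset_x \CF_1 \}, \qquad \fZ_2^\bullet = \{ \CF_0 \subset_x \CF_1 \subset_x \CF_2 \}.
$$
The maps $p_+, p_-, p_S$ send a point of $\fZ_1$ to $\CF_0, \CF_1, x$, respectively. The maps $\pi_+, \pi_- : \fZ_2^\bullet \to \fZ_1$ forget $\CF_2, \CF_0$, respectively. The line bundle $\CL$ on $\fZ_1$ has fibers $H^0(\CF_1/\CF_0)$. Writing $D_X = D^b(\mathrm{Coh}(X))$, we have four derived functors
\begin{align*}
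\sI &= p_-^* : D_\CM \to D_{\fZ_1}, & \sL &= \CL \otimes - : D_{\fZ_1} \to D_{\fZ_1}, \\
\sT &= \pi_{+*}\pi_-^* : D_{\fZ_1} \to D_{\fZ_1}, & \sP &= (p_+ \times p_S)_* : D_{\fZ_1} \to D_{\CM \times S}.
\end{align*}
The \textbf{Hecke functors} of \cite{N} are the compositions
\begin{equation}
\label{eqn:word}
\te_{(d_1,\dots,d_n)} = \sP \, \sL^{d_1} \, \sT \, \sL^{d_2} \, \sT \cdots \sT \, \sL^{d_n} \, \sI : D_\CM \to D_{\CM \times S},
\end{equation}
and $\te_k$ stands for $\te_{(k)}$. When functors are composed, a factor of $S$ that has already been created is carried along as a parameter. In $\CM \times S \times S$, the first factor of $S$ always belongs to $\te_{(d_1,\dots,d_n)}$ and has coordinate $x$. The second belongs to $\te_k$ and has coordinate $y$. Let $\Delta : \CM \times S \to \CM \times S \times S$ be the embedding of $\{x = y\}$.

\begin{theorem}[Negu\c{t}, \cite{N}]
\label{thm:main}
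Let $n \geq 1$ and $d_1,\dots,d_n,k \in \BZ$. There are explicit functors $g_0,\dots,g_n : D_\CM \to D_{\CM \times S \times S}$ with the following properties.
\begin{enumerate}
\item $g_0 = \te_{(d_1,\dots,d_n)} \circ \te_k$ and $g_n = \te_k \circ \te_{(d_1,\dots,d_n)}$.
\item For each $i \in \{1,\dots,n\}$, there is an explicit natural transformation
$$
\begin{cases}
g_{n-i} \rightarrow g_{n-i+1} & \text{if } d_i > k, \\
g_{n-i} \leftarrow g_{n-i+1} & \text{if } d_i < k, \\
g_{n-i} \cong g_{n-i+1} & \text{if } d_i = k.
\end{cases}
$$
\item The cone of this transformation has a filtration with associated graded
$$
\bigoplus_{a = \min(d_i,k)}^{\max(d_i,k)-1} \Delta_* \, \te_{(d_1,\dots,d_{i-1},\,a,\,d_i+k-a,\,d_{i+1},\dots,d_n)}.
$$
\end{enumerate}
\end{theorem}

Isomorphisms, transformations, cones and filtrations are all constructed on Fourier--Mukai kernels. The theorem is printed in \cite{N} with $d_i$ attached to the pair $(g_{i-1},g_i)$. This is a slip in the labels, since starting from $g_0$ the index $k$ must pass $d_n$ first. Our labels are those of the proof given there. The restatement in \cite{GN} agrees with ours, but numbers the functors from the other end.

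\subsection{}
The proof in \cite{N} uses flags of up to four modifications, and most of the work lies in controlling their singularities. This takes up Sections 5 and 6 of that paper. It requires dimension bounds for nested punctual Quot schemes, tangent space computations, and proofs of Cohen--Macaulayness and normality, partly by computer. Later work such as \cite{Z,P} relies on the geometry established there. We replace it with two observations.

The first is that $\te_k$ has two lifts $\sA, \sB : D_{\fZ_1} \to D_{\fZ_1 \times S}$, which can be moved through the word \eqref{eqn:word} one letter at a time:
$$
\sI \, \te_k \cong \sA \, \sI, \qquad \sL^d \sA \leftrightarrow \sB \, \sL^d, \qquad \sT \, \sB \cong \sA \, \sT, \qquad \sP \, \sB \cong \te_k \, \sP.
$$
Only the second move produces a cone. No move involves more than three modifications, and we only ever compose correspondences which are smooth.

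The second is that sending $(\CF_0 \subset \dots \subset \CF_n)$ to the filtered sheaf $\CF_n/\CF_0$ is a smooth morphism (Propositions \ref{prop:surj} and \ref{prop:model}). Thus commuting triangular $n \times n$ matrices give a local model at \emph{every} flag, however far $\CF_n$ is from being locally free, and no stratification is needed. The only singularities we meet are the cones over $\BP^1 \times \BP^1$ and $\BP^1 \times \BP^2$.

\subsection{}
Several ingredients come from \cite{N}: the spaces $\fY$ and $\fY_\pm$, the statements in Section \ref{sec:flags}, and the idea of comparing line bundles on $\fY$ by means of the divisor $\fZ_2^\bullet$. We also follow its short arguments for Proposition \ref{prop:divisor} and for the vanishing of higher direct images in Lemma \ref{lem:cone}. The matrices \eqref{eqn:matrices} occur in its local computations. The surjectivity in Lemma \ref{lem:ext} occurs, for quotients of length one and two, in the tangent space computations of \cite{Nsh,N}.

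Our two observations also have relatives in the case of the affine plane. Words in operators that pass through the $K$--theory of nested Hilbert schemes are used in \cite{CGM,GGS}. The usual matrix description of nested Hilbert schemes (see \cite{BE}) uses matrices whose size is the total number of points, whereas ours only see the quotient. Closest to Proposition \ref{prop:model} is the recent preprint \cite{R}, where spaces of flags of sheaves with quotients supported on a line are shown to be smooth over spaces of flags of vector spaces with one endomorphism.

We use no result of these papers as an input. Besides standard algebraic geometry, we only quote the basic facts on stable sheaves listed in Subsection \ref{sub:stable}, and the normality of the cone over a Segre variety.

\subsection{}
Section \ref{sec:flags} introduces the moduli spaces and states the geometric properties that we need. Section \ref{sec:derived} deduces Theorem \ref{thm:main} from these properties, and Section \ref{sec:geom} proves them.

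\section{Flags of sheaves}
\label{sec:flags}

\subsection{}
\label{sub:stable}
We recall some facts from \cite[Sections 1.2, 4.5 and 4.6]{HL}. Under Assumption A, Gieseker stability, slope stability and slope semistability coincide. In particular, the finite colength subsheaves and the double dual of a stable sheaf are stable. Stable sheaves are simple, and there are no non-zero maps from a slope stable sheaf to a slope stable sheaf of smaller slope.

For each value of $c_2$, the moduli space is projective and carries a universal sheaf. Its tangent space at $\CF$ is $\Ext^1(\CF,\CF)$. Under Assumption S it is smooth of dimension
$$
\const + 2rc_2,
$$
where $\const$ does not depend on $c_2$. We treat one value of $c_2$ at a time, and so we refer to $\CM$ and the schemes built from it as projective.

\subsection{}
\label{sub:flags}
Let $\lambda = (x_1,\dots,x_n)$ be a word, such as $(x,y,x)$. We set
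$$
\fZ_\lambda = \{ \CF_0 \subset_{x_1} \CF_1 \subset_{x_2} \dots \subset_{x_n} \CF_n \},
$$
where equal letters denote equal points of $S$ and distinct letters are unconstrained. Thus $\fZ_1 = \fZ_{(x)}$ and $\fZ_2^\bullet = \fZ_{(x,x)}$.

More precisely, a $T$--point of $\fZ_\lambda$ consists of a map $T \to \CM$, a map $T \to S$ for each letter, and a chain of subsheaves of the pull-back $\CF_n$ of $\CU$. We require $\CF_i/\CF_{i-1}$ to be a line bundle $\CL_i$ on the graph of $x_i$, and we identify this graph with $T$. To choose $\CF_{i-1}$ is to choose an invertible quotient of the restriction of $\CF_i$ to the graph. Hence $\fZ_\lambda$ is an iterated projectivization of coherent sheaves, and is projective.

All the $\CF_i$ are flat families of stable sheaves, so they are pull-backs of $\CU$ up to line bundles on $T$. We keep the standing convention of \cite[Section 2]{N} that the universal sheaves for the various $c_2$ are chosen compatibly, so that these line bundles are trivial. This is used only to identify $\CL_i$ with the pull-back of $\CL$ under the map that records $\CF_{i-1} \subset \CF_i$.

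\subsection{}
Let $\fY$ be the projective scheme of pairs of flags in $\fZ_{(x,y)}$ and $\fZ_{(y,x)}$ with the same $x$, $y$ and $\CF_0 \subset \CF_2$. Its points are squares
\begin{equation}
\label{eqn:square}
\vcenter{\xymatrix@R=1em{& \CF_1 \ar[rd]^{y} & \\
\CF_0 \ar[ru]^{x} \ar[rd]_{y} & & \CF_2 \\
& \CF_1' \ar[ru]_{x} &}}
\end{equation}
Let $\fY_-$ parameterize such a square together with an inclusion $\CF_2 \subset_x \CF_3$. Let $\fY_+$ parameterize such a square together with an inclusion $\CF_{-1} \subset_x \CF_0$. Both are fiber products of $\fY$ and $\fZ_2^\bullet$ over $\fZ_1$. Forgetting $\CF_1'$ gives maps
\begin{equation}
\label{eqn:up}
\pi^\uparrow : \fY \to \fZ_{(x,y)}, \qquad \pi^\uparrow : \fY_- \to \fZ_{(x,y,x)},
\end{equation}
and forgetting $\CF_1$ gives maps
\begin{equation}
\label{eqn:down}
\pi^\downarrow : \fY \to \fZ_{(y,x)}, \qquad \pi^\downarrow : \fY_+ \to \fZ_{(x,y,x)}.
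\end{equation}

Let $X$ be one of the moduli spaces above, or its product with $S$. We write $\delta(X) = m$ if $X$ has dimension
$$
\const + r \left( c_2^{\mathrm{first}} + c_2^{\mathrm{last}} \right) + m
$$
at every closed point. Here ``first" and ``last" refer to the smallest and the largest sheaf parameterized by $X$. For example, $\delta(\CM \times S) = 2$. The next two Propositions are proved in Section \ref{sec:geom}.

\begin{proposition}
\label{prop:dim}
The schemes $\fZ_1$, $\fZ_2^\bullet$ and $\fY$ are smooth, and
$$
\delta(\fZ_1) = \delta(\fZ_2^\bullet) = 1, \qquad \delta(\fZ_{(x,y)}) = \delta(\fY) = \delta(\fY_\pm) = 2.
$$
\end{proposition}

\begin{proposition}
\label{prop:push}
For each of the four maps $\pi$ in \eqref{eqn:up} and \eqref{eqn:down}, the natural map $\CO \to R\pi_*\CO$ is an isomorphism.
\end{proposition}

\subsection{}
The top and bottom flags of \eqref{eqn:square} give line bundles $\CL_1,\CL_2$ and $\CL_1',\CL_2'$ on $\fY$. The push-forward $\CE$ of $\CF_2/\CF_0$ to $\fY$ is a rank $2$ bundle, with exact sequences
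$$
0 \to \CL_1 \to \CE \to \CL_2 \to 0, \qquad 0 \to \CL_1' \to \CE \to \CL_2' \to 0.
$$
Taking determinants gives
\begin{equation}
\label{eqn:det}
\CL_1\CL_2 \cong \CL_1'\CL_2'.
\end{equation}

\begin{proposition}
\label{prop:divisor}
The composition $\sigma : \CL_1 \to \CE \to \CL_2'$ is injective. Its zero scheme is $\fZ_2^\bullet$, embedded in $\fY$ by $\CF_1' = \CF_1$ and $y = x$.
\end{proposition}

\begin{proof}
At a $T$--point, $\sigma$ vanishes if and only if $\CL_1 \subset \CL_1'$. Both are line sub-bundles of $\CE$, so this means $\CL_1 = \CL_1'$, or equivalently $\CF_1 = \CF_1'$. In that case $x = y$, because their graphs are the scheme-theoretic supports of $\CF_1/\CF_0$ and $\CF_1'/\CF_0$. By Proposition \ref{prop:dim}, the zero scheme has codimension $1$ in the smooth scheme $\fY$, so $\sigma$ is injective.
\end{proof}

\section{Derived categories}
\label{sec:derived}

\subsection{}
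All functors in this Section are derived. Consider maps of projective schemes $X_1 \xleftarrow{f} W \xrightarrow{g} X_2$ with $X_1, X_2$ smooth, and a line bundle $\CN$ on $W$. We write
$$
[W,\CN] = f_*(\CN \otimes g^*(-)) : D_{X_2} \to D_{X_1}
$$
for the functor with kernel $(f,g)_*\CN$. We call $f$ the \textbf{output} and $g$ the \textbf{input}. Pushing forward the output, pulling back the input, or tensoring either by a line bundle changes $f$, $g$ or $\CN$ in the evident way. If $\pi : W' \to W$ satisfies $\pi_*\CO = \CO$, then the projection formula gives
\begin{equation}
\label{eqn:descend}
[W',\pi^*\CN] \cong [W,\CN].
\end{equation}
The following rule for composition is standard.

\begin{lemma}
\label{lem:compose}
Let $X_1 \xleftarrow{f} W \xrightarrow{g} X_2 \xleftarrow{f'} W' \xrightarrow{g'} X_3$ be maps of smooth projective schemes. If $Z = W \times_{X_2} W'$ has dimension $\dim W + \dim W' - \dim X_2$ at every closed point, then
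$$
[W,\CN] \circ [W',\CN'] \cong [Z, (\CN \boxtimes \CN')|_Z].
$$
\end{lemma}

\begin{proof}
By the K\"unneth and projection formulas, the convolution of the two kernels is the push-forward from $W \times W'$ of $(\CN \boxtimes \CN') \otimes (g \times f')^*\CO_{\mathrm{diag}}$. The diagonal of $X_2$ is locally cut out by a regular sequence of length $\dim X_2$. The pull-back of this sequence cuts out $Z$, which has codimension $\dim X_2$ in the smooth scheme $W \times W'$. Hence the sequence remains regular, and its Koszul complex shows that $(g \times f')^*\CO_{\mathrm{diag}} = \CO_Z$.
\end{proof}

\subsection{}
Fix $k \in \BZ$. We regard $\fY$ as a correspondence between two opposite sides of the square \eqref{eqn:square}, with
$$
\text{input } (\CF_1' \subset_x \CF_2) \in \fZ_1, \qquad \text{output } (\CF_0 \subset_x \CF_1, \ y) \in \fZ_1 \times S.
$$
Each of the other two sides supplies a line bundle, and we define
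$$
\sA = [\fY, \CL_2^k], \qquad \sB = [\fY, {\CL_1'}^k] \ : \ D_{\fZ_1} \to D_{\fZ_1 \times S}.
$$
Let $\Gamma : \fZ_1 \to \fZ_1 \times S$ be the graph of $p_S$. As in Subsection \ref{sub:setup}, any functor written to the left of $\sA$, $\sB$, $\Gamma_*$ or $\te_k$ carries the parameter $y$ along.

\begin{proposition}
\label{prop:exchange}
There are isomorphisms
\begin{equation}
\label{eqn:exchange}
\sI \, \te_k \cong \sA \, \sI, \qquad \sT \, \sB \cong \sA \, \sT, \qquad \sP \, \sB \cong \te_k \, \sP,
\end{equation}
\begin{equation}
\label{eqn:graph}
\sL \, \Gamma_* \cong \Gamma_* \sL, \qquad \sT \, \Gamma_* \cong \Gamma_* \sT, \qquad \sP \, \Gamma_* \cong \Delta_* \sP.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:compose} to five compositions:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
 & W \times_{X_2} W' = Z & \delta(W) + \delta(W') - \delta(X_2) & \text{line bundle} \\ \hline
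\sI \, \te_k & (\fZ_1 \times S) \times_{\CM \times S} \fZ_1 = \fZ_{(x,y)} & 3+1-2 & \CL_2^k \\
\te_k \, \sP & (\fZ_1 \times S) \times_{\CM \times S} \fZ_1 = \fZ_{(y,x)} & 3+1-2 & \CL_1^k \\
\sT \, \sB & (\fZ_2^\bullet \times S) \times_{\fZ_1 \times S} \fY = \fY_+ & 3+2-3 & {\CL_1'}^k \\
\sA \, \sT & \fY \times_{\fZ_1} \fZ_2^\bullet = \fY_- & 2+1-1 & \CL_2^k \\
\sT \, \Gamma_* & (\fZ_2^\bullet \times S) \times_{\fZ_1 \times S} \fZ_1 = \fZ_2^\bullet & 3+1-3 & \CO
\end{array}
$$
The fiber products are read off from the functors of points. In every row, $X_2$ has the same last sheaf as $W$ and the same first sheaf as $W'$, while $Z$ has the first sheaf of $W$ and the last sheaf of $W'$. The dimension condition of the Lemma therefore says that $\delta(Z) = \delta(W) + \delta(W') - \delta(X_2)$. This equality and the required smoothness hold by Proposition \ref{prop:dim}.

The functor $\sA \, \sI$ is $[\fY,\CL_2^k]$, with input $\CF_2$ and output $(\CF_0 \subset_x \CF_1, y)$. None of these data involve $\CF_1'$. By Proposition \ref{prop:push} and \eqref{eqn:descend}, we may descend along $\pi^\uparrow$ to get $[\fZ_{(x,y)},\CL_2^k]$, which is the first row of the table.

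Likewise, $\sP \, \sB$ is $[\fY,{\CL_1'}^k]$, with input $(\CF_1' \subset_x \CF_2)$ and output $(\CF_0,x,y)$. None of these data involve $\CF_1$, and descending along $\pi^\downarrow$ gives the second row.

In the third row, the input is $(\CF_1' \subset_x \CF_2)$, the output is $(\CF_{-1} \subset_x \CF_0, y)$, and the line bundle comes from $\CF_1'/\CF_0$. So we may descend along $\pi^\downarrow$. In the fourth row, the input is $(\CF_2 \subset_x \CF_3)$, the output is $(\CF_0 \subset_x \CF_1, y)$, and the line bundle comes from $\CF_2/\CF_1$. So we may descend along $\pi^\uparrow$. In both cases we obtain
$$
[\fZ_{(x,y,x)}, \CL_2^k],
$$
whose input is the last inclusion and whose output is the first inclusion together with $y$. This proves \eqref{eqn:exchange}.

The fifth row has input $\pi_-$ and output $\Gamma \circ \pi_+$, so it is $\Gamma_*\sT$. The other two isomorphisms in \eqref{eqn:graph} follow from the projection formula and from the identity $((p_+ \times p_S) \times \id_S) \circ \Gamma = \Delta \circ (p_+ \times p_S)$.
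\end{proof}

\begin{proposition}
\label{prop:cone}
For any $d \in \BZ$, there is a natural transformation
$$
\sL^d \sA \to \sB \, \sL^d \ \text{ if } d \geq k, \qquad \sL^d \sA \leftarrow \sB \, \sL^d \ \text{ if } d \leq k,
$$
whose cone has a filtration with graded pieces $\Gamma_* \, \sL^a \, \sT \, \sL^{d+k-a}$, one for each integer $a$ with $\min(d,k) \leq a < \max(d,k)$. In particular, it is an isomorphism if $d = k$.
\end{proposition}

\begin{proof}
Consider the line bundles $\CN_a = \CL_1^a \CL_2^k {\CL_2'}^{d-a}$ on $\fY$. The bundle $\CL$ pulls back to $\CL_1$ under the output and to $\CL_2'$ under the input. Using \eqref{eqn:det}, we get
$$
\sL^d \sA = [\fY, \CL_1^d \CL_2^k] = [\fY,\CN_d], \qquad \sB \, \sL^d = [\fY, {\CL_1'}^k {\CL_2'}^d] = [\fY,\CN_k].
$$
By Proposition \ref{prop:divisor}, there are exact sequences
$$
0 \to \CN_{a+1} \xrightarrow{\ \sigma \ } \CN_a \to \CL_1^a \CL_2^{d+k-a} \big|_{\fZ_2^\bullet} \to 0.
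$$
The required transformation is induced by $\sigma^{|d-k|} : \CN_{\max(d,k)} \hookrightarrow \CN_{\min(d,k)}$, and the intermediate $\CN_a$ filter its cokernel. On $\fZ_2^\bullet \subset \fY$, the input restricts to $\pi_-$ and the output to $\Gamma \circ \pi_+$. Hence the graded piece $\CN_a/\CN_{a+1}$ gives the functor $\Gamma_* \, \sL^a \, \sT \, \sL^{d+k-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i \in \{1,\dots,n\}$, write the word \eqref{eqn:word} as $\sP_i \, \sL^{d_i} \, \sI_i$, where
$$
\sP_i = \sP \, (\sL^{d_1} \sT) \cdots (\sL^{d_{i-1}} \sT), \qquad \sI_i = (\sT \sL^{d_{i+1}}) \cdots (\sT \sL^{d_n}) \, \sI.
$$
Define $g_0$ and $g_n$ by item (1), and set $g_{n-i} = \sP_i \, \sL^{d_i} \sA \, \sI_i$ for $0 < i < n$. We claim that
\begin{equation}
\label{eqn:two forms}
g_{n-i} \cong \sP_i \, (\sL^{d_i} \sA) \, \sI_i, \qquad g_{n-i+1} \cong \sP_i \, (\sB \, \sL^{d_i}) \, \sI_i
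\end{equation}
for all $i \in \{1,\dots,n\}$. The first formula is the definition if $i < n$, and follows from $\sI \, \te_k \cong \sA \, \sI$ if $i = n$. The second follows from $\sP \, \sB \cong \te_k \, \sP$ if $i = 1$. If $i > 1$, then
$$
\sP_i \, \sB \, \sL^{d_i} \, \sI_i = \sP_{i-1} \, \sL^{d_{i-1}} (\sT \, \sB) \, \sL^{d_i} \, \sI_i \cong \sP_{i-1} \, \sL^{d_{i-1}} (\sA \, \sT) \, \sL^{d_i} \, \sI_i = g_{n-i+1}.
$$
Now apply Proposition \ref{prop:cone} to the parentheses in \eqref{eqn:two forms}. This gives item (2). Convolution of kernels preserves exact triangles, so the cone has graded pieces
$$
\sP_i \, \Gamma_* \, \sL^a \, \sT \, \sL^{d_i+k-a} \, \sI_i \ \cong \ \Delta_* \, \sP_i \, \sL^a \, \sT \, \sL^{d_i+k-a} \, \sI_i,
$$
where the isomorphism is a repeated use of \eqref{eqn:graph}. By \eqref{eqn:word}, these are the functors listed in item (3).
\end{proof}

\section{Geometric properties}
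\label{sec:geom}

\subsection{}
It remains to prove Propositions \ref{prop:dim} and \ref{prop:push}. We first show that whenever a finite length quotient of a stable sheaf is deformed, the stable sheaf can be deformed along with it.

\begin{lemma}
\label{lem:ext}
If $\CF \in \CM$ and $\phi : \CF \to Q$ is a surjection onto a sheaf of finite length, then $\phi_* : \Ext^1(\CF,\CF) \to \Ext^1(\CF,Q)$ is surjective.
\end{lemma}

\begin{proof}
Let $\CF' = \ker \phi$. By the long exact sequence, we must show that the map $\Ext^2(\CF,\CF') \to \Ext^2(\CF,\CF)$ is injective. By Serre duality, this means that restriction
$$
\Hom(\CF,\CF \otimes \omega_S) \to \Hom(\CF',\CF \otimes \omega_S)
$$
is surjective. If $c_1(\omega_S) \cdot H < 0$, the target vanishes by slope stability. If $\omega_S \cong \CO_S$, the target embeds in $\Hom(\CF^{\vee\vee},\CF^{\vee\vee}) = \BC$, so it is spanned by the restriction of the identity.
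\end{proof}

\begin{proposition}
\label{prop:surj}
Let $B$ be any scheme of finite type, and let $\CQ$ be a $B$--flat family of length $n$ sheaves on $S$. Then the scheme
$$
\surj(\CQ) = \{ (\CF, b, \phi) \ | \ \CF \in \CM, \ b \in B, \ \phi : \CF \twoheadrightarrow \CQ_b \},
$$
which represents surjections from the pull-back of $\CU$ onto that of $\CQ$, is smooth over $B$ of relative dimension $\dim_\CF \CM + rn$.
\end{proposition}

\begin{proof}
Choose an exact sequence $0 \to \CW \to \CV \to \CU \to 0$ on $\CM \times S$, with $\CV$ locally free of rank $v$. Since $\CU$ is flat over $\CM$ and its fibers are torsion-free sheaves on a smooth surface, $\CW$ is locally free of rank $v-r$.

The spaces $\Hom(\CV_\CF,\CQ_b)$ and $\Hom(\CW_\CF,\CQ_b)$ form vector bundles on $\CM \times B$, of ranks $nv$ and $n(v-r)$. The total space of the first bundle is smooth over $B$, of relative dimension $\dim_\CF \CM + nv$. A map out of $\CV$ factors through $\CU$ exactly when it vanishes on $\CW$, and surjectivity is an open condition. So $\surj(\CQ)$ is locally cut out in this total space by $n(v-r)$ equations. By the relative Jacobian criterion, it suffices to show that their differentials are independent along the fibers over $B$. In other words, we must show that the tangent space to the fiber of $\surj(\CQ) \to B$ at a closed point $(\CF,b,\phi)$ has dimension $\dim_\CF \CM + rn$.

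Put $Q = \CQ_b$ and let $\BC[\e]$ be the dual numbers. A tangent vector to the fiber consists of a class $\xi \in \Ext^1(\CF,\CF)$, with corresponding deformation
$$
0 \to \CF \xrightarrow{\ \e \ } \CF_\xi \to \CF \to 0,
$$
and a $\BC[\e]$--linear map $\CF_\xi \to Q \oplus \e Q$ lifting $\phi$. The first component of such a lift is determined by $\phi$. The second is any $\CO_S$--linear map $\CF_\xi \to Q$ which restricts to $\phi$ on the subsheaf $\CF$. Hence a lift exists if and only if $\phi_*(\xi) = 0$, and the lifts then form a torsor under $\Hom(\CF,Q)$. By Lemma \ref{lem:ext}, the tangent space has dimension
$$
\dim_\CF \CM - \dim \Ext^1(\CF,Q) + \dim \Hom(\CF,Q).
$$
Finally, $\Hom(\CF,Q)$ and $\Ext^1(\CF,Q)$ are the kernel and the cokernel of the map $\Hom(\CV_\CF,Q) \to \Hom(\CW_\CF,Q)$. So the last two terms add up to $rn$.
\end{proof}

\subsection{}
\label{sub:chart}
For a word $\lambda$ of length $n$, let $\fb_\lambda$ be the algebra of upper triangular $n \times n$ matrices whose $i$--th and $j$--th diagonal entries agree whenever the $i$--th and $j$--th letters of $\lambda$ agree. For a finitely generated commutative algebra $R$, let $\comm_\lambda(R)$ be the affine scheme of algebra homomorphisms $R \to \fb_\lambda$. In particular,
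$$
\comm_\lambda := \comm_\lambda(\BC[s_1,s_2])
$$
is the scheme of commuting pairs in $\fb_\lambda$.

Fix a closed point $z \in \fZ_\lambda$, and let $\Sigma \subset S$ be its set of support points. Choose an affine open set $U = \Spec R$ containing $\Sigma$, and an \'etale map $s = (s_1,s_2) : U \to \BA^2$ which is injective on $\Sigma$. To find $s$, prescribe the values and differentials of $s_1,s_2$ at the points of $\Sigma$, and then shrink $U$.

A \textbf{frame} of a flag is a basis of $H^0(\CF_n/\CF_0)$ whose first $i$ vectors span $H^0(\CF_i/\CF_0)$, for all $i$. Let $X$ be the scheme of framed flags whose support points lie in $U$. Forgetting the frame, and recording the matrices of $s_1,s_2$ in the frame, give maps
\begin{equation}
\label{eqn:roof}
\fZ_\lambda \longleftarrow X \longrightarrow \comm_\lambda.
\end{equation}

\begin{proposition}
\label{prop:model}
After replacing $X$ by an open neighborhood of its fiber over $z$, both maps in \eqref{eqn:roof} are smooth. Their relative dimensions are
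$$
\frac{n(n+1)}2 \qquad \text{and} \qquad \const + r \left( c_2(\CF_0) + c_2(\CF_n) \right),
$$
respectively.
\end{proposition}

\begin{proof}
Before any shrinking, $X$ is a principal bundle over an open subset of $\fZ_\lambda$, for the group of invertible upper triangular matrices. This settles the first map. The second map factors as
$$
X \to \comm_\lambda(R) \to \comm_\lambda.
$$

The tautological $R$--module on $\comm_\lambda(R)$ is a flat family $\CQ$ of length $n$ sheaves on $S$, supported in $U$, with a full flag of subsheaves and a compatible basis. A framed flag, over any base, is the same as such a module together with a surjection onto it from the pull-back $\CF_n$ of $\CU$. Indeed, one recovers the $\CF_i$ as the preimages of the subsheaves. Thus $X = \surj(\CQ)$. By Proposition \ref{prop:surj}, it is smooth over $\comm_\lambda(R)$ of relative dimension $\const + 2rc_2(\CF_n) + rn$. This is the asserted number, since $c_2(\CF_0) = c_2(\CF_n) + n$.

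It remains to check that $\comm_\lambda(R) \to \comm_\lambda$ is \'etale at any closed point $\rho : R \to \fb_\lambda$ whose diagonal entries are points of $\Sigma$. Let $\fm \subset R$ and $\fn \subset \BC[s_1,s_2]$ be the ideals of $\Sigma$ and $s(\Sigma)$. Over a local Artin ring, the triangular matrices with diagonal entries in the maximal ideal form a nilpotent ideal. So every deformation of $\rho$ over such a ring kills a power of $\fm$, and every deformation of its image in $\comm_\lambda$ kills a power of $\fn$. Our choice of $s$ gives $\BC[s_1,s_2]/\fn^N \cong R/\fm^N$ for all $N$. The two deformation functors therefore coincide, which proves \'etaleness.
\end{proof}

\subsection{}
We now write down the four local models that we need. View a pair of matrices as one matrix with entries in $\BC^2$, and write $u \wedge v = u_1v_2 - u_2v_1$ for $u,v \in \BC^2$. The commutator of the pair $(m_{ij})$ then has entries $\sum_l m_{il} \wedge m_{lj}$. For $\lambda = (x,y)$ and $(x,y,x)$, the matrices are
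\begin{equation}
\label{eqn:matrices}
\begin{pmatrix} x & a \\ 0 & y \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} x & a & c \\ 0 & y & b \\ 0 & 0 & x \end{pmatrix}.
\end{equation}
Put $w = x-y$. In the first case, the only equation is $w \wedge a = 0$. In the second, the equations are $w \wedge a = w \wedge b = a \wedge b = 0$. In terms of the schemes
$$
C_m = \{ (v_1,\dots,v_m) \in (\BC^2)^m \ | \ v_i \wedge v_j = 0 \text{ for all } i,j \},
$$
we therefore have
\begin{equation}
\label{eqn:models}
\begin{aligned}
\comm_{(x)} &= \BA^2, & \qquad \comm_{(x,y)} &= \BA^2 \times C_2, \\
\comm_{(x,x)} &= \BA^4, & \qquad \comm_{(x,y,x)} &= \BA^4 \times C_3.
\end{aligned}
\end{equation}
The scheme $C_m$ is defined by the $2 \times 2$ minors of a generic $2 \times m$ matrix. It is the cone over the Segre variety $\BP^1 \times \BP^{m-1}$, and is integral and normal of dimension $m+1$ (see \cite[Section 7.3]{BH}). For $m \geq 2$, consider the closed subscheme
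$$
\tC_m = \{ \alpha v_1 + \beta v_2 = 0 \} \subset C_m \times \BP^1,
$$
where $[\alpha:\beta]$ are the coordinates of $\BP^1$, with its projection $\tau : \tC_m \to C_m$.

\begin{lemma}
\label{lem:cone}
The scheme $\tC_m$ is integral of dimension $m+1$, and it is smooth if $m = 2$. The natural map $\CO \to R\tau_*\CO$ is an isomorphism.
\end{lemma}

\begin{proof}
On the chart $\alpha = 1$ we may eliminate $v_1$, and on the chart $\beta = 1$ we may eliminate $v_2$. Each chart is thus isomorphic to $\BA^1 \times C_{m-1}$. The two charts meet and $C_1 = \BA^2$, which proves the first sentence.

The proper map $\tau$ is an isomorphism over $\{v_1 \neq 0\}$, so it is birational. As $C_m$ is normal, $\tau_*\CO = \CO$. For the projection $C_m \times \BP^1 \to C_m$, the direct images $R^i$ vanish when $i \geq 2$, so $R^1$ is right exact. Hence $R^1\tau_*\CO$ is a quotient of $\CO_{C_m} \otimes H^1(\BP^1,\CO) = 0$.
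\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:dim} and \ref{prop:push}]
The schemes \eqref{eqn:models} are irreducible, so for these four words Proposition \ref{prop:model} gives
$$
\delta(\fZ_\lambda) = \dim \comm_\lambda - \frac{n(n+1)}2.
$$
For $\lambda = (x)$, $(x,x)$, $(x,y)$, $(x,y,x)$, this equals $2-1$, $4-3$, $5-3$, $8-6$, respectively. The first two models are smooth, hence so are $\fZ_1$ and $\fZ_2^\bullet$.

Now let $\pi : \fY_* \to \fZ_\lambda$ be one of the maps \eqref{eqn:up} and \eqref{eqn:down}, and let $n \in \{2,3\}$ be the length of $\lambda$. Given a closed point $z \in \fZ_\lambda$, take $X$ as in Proposition \ref{prop:model}. We claim that, after shrinking $X$ further around its fiber over $z$, there is a diagram
\begin{equation}
\label{eqn:cartesian}
\vcenter{\xymatrix{\fY_* \ar[d]_\pi & \widetilde{X} \ar[l] \ar[d] \ar[r] & \tC_n \ar[d]^\tau \\
\fZ_\lambda & X \ar[l] \ar[r] & C_n}}
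\end{equation}
in which both squares are Cartesian and the horizontal maps are smooth.

Since $s$ is \'etale and injective on $\Sigma$, the two functions $s_j \otimes 1 - 1 \otimes s_j$ generate the ideal of the diagonal on a neighborhood of $\Sigma \times \Sigma$ in $U \times U$. Shrink $X$ so that every pair of support points lies in this neighborhood.

Suppose that $\pi = \pi^\uparrow$. Take a $T$--point of $X$, and let $\CE = \CO_T^{\oplus 2}$ be the push-forward of $\CF_2/\CF_0$, with its action of $R$. A choice of $\CF_1'$ is a line sub-bundle $\ell \subset \CE$ such that each $f \in R$ acts by $f(y)$ on $\ell$ and by $f(x)$ on $\CE/\ell$. The second condition follows from the first, because $f$ has trace $f(x)+f(y)$ on $\CE$. The first condition says that $\ell$ is killed by the ideal of the graph of $y$. By our shrinking, this ideal is generated near the support of $\CF_2/\CF_0$ by the functions $s_j - s_j(y)$. So it is enough to impose the condition for $f = s_1, s_2$. Writing $\ell = [\alpha:\beta]$, and using the notation \eqref{eqn:matrices}, it reads
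$$
\begin{pmatrix} x-y & a \\ 0 & 0 \end{pmatrix} \begin{pmatrix} \alpha \\ \beta \end{pmatrix} = 0.
$$
This is the equation of $\tC_n$, where we order the vectors so that $(v_1,v_2) = (w,a)$.

For $\pi^\downarrow$, the same argument applies with $x$ and $y$ interchanged. In the case of $\fY_+$, it concerns the lower right $2 \times 2$ block of the second matrix in \eqref{eqn:matrices}, and gives the equation of $\tC_3$ with $(v_1,v_2,v_3) = (-w,b,a)$. This establishes \eqref{eqn:cartesian}.

The images of the schemes $X$ cover $\fZ_\lambda$ as $z$ varies. By Lemma \ref{lem:cone} and flat base change in the two squares, $\CO \to R\pi_*\CO$ is an isomorphism. Since $\tC_n$ and $C_n$ are irreducible of the same dimension, we have $\delta(\fY_*) = \delta(\fZ_\lambda) = 2$. Since $\tC_2$ is smooth, so is $\fY$.
\end{proof}

\begin{remark}
Proposition \ref{prop:model} also shows that the maps $x_i : \fZ_\lambda \to S$ are flat for every word $\lambda$, as expected in \cite[Section 2]{N}. Indeed, adding scalar matrices shows that the $i$--th diagonal entry $\comm_\lambda \to \BA^2$ is the projection of a product onto a factor. Hence $s \circ x_i : X \to \BA^2$ is flat. The claim follows because $s$ is \'etale and $X \to \fZ_\lambda$ is smooth.
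\end{remark}

\end{document}
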